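\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,cite}

\newtheorem{Remark}{\bf Remark}[section]
\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Lemma}{\bf Lemma}[section]
\newtheorem{Proposition}{\bf Proposition}[section]
\newtheorem{Assumption}{\bf Assumption}[section]
\newenvironment{Proof}{\noindent{\em Proof:\/}}{\hfill $\Box$\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sig}{sig}

\begin{document}

\title{Fixed-time Synchronization of Uncertain Euler-Lagrange Systems without Velocity Measurements or Knowledge of the Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies leader-following synchronization of uncertain Euler-Lagrange systems on a directed network when each agent measures only its own position. For any $T>0$, a distributed observer and a robust controller, both time-invariant, are constructed so that the closed-loop system is globally fixed-time stable with settling time at most $T$. The design uses only $T$ and a position-dependent bound on the dynamics, which may grow arbitrarily fast. The same law serves every number of agents, every weighted digraph with a spanning tree rooted at the leader, and every linear leader of a given dimension. This removes from a theorem of Dong and Chen the velocity measurements, the global bounds on the dynamics, and the dependence of the tuning and the settling time on the network. Counterexamples show that a prior bound, a discontinuous torque, and the restriction on velocity-dependent forces cannot be dispensed with.
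\end{abstract}

\section{Introduction}

Fixed-time control asks for exact convergence by a deadline that is valid for all initial conditions \cite{polyakov}. For multi-agent systems, the deadline of a time-invariant protocol usually involves the size and the spectrum of the network, so assigning it requires global information \cite{zuo,aldana1}. The adaptive protocols of \cite{li} need no such information but converge asymptotically. Another way to assign a deadline is to give the controller a clock, in the form of a gain that is singular at the deadline \cite{song}, a preassigned sequence of sampling instants \cite{zhaoliu}, or a modulating function \cite{aldana2}.

For Euler-Lagrange systems, a further difficulty appears when velocities are not measured, because the Coriolis forces are quadratic in the unmeasured state. Global set-point regulation is possible with a first-order filter of the position \cite{berghuis}, and homogeneous filters with gravity compensation make the convergence finite-time \cite{cruz,zamora,torres}. Global asymptotic tracking with a known model was studied in \cite{loria}. Under uncertainty, global fixed-time velocity observers are available for one degree of freedom \cite{hal}. For several degrees of freedom, the recent position-feedback design of \cite{gkesoulis} keeps the errors within prescribed envelopes, under a restriction on the initial velocity. In networks, velocity-free finite-time tracking was considered in \cite{zhaoduan}, and global exponential tracking was obtained in \cite{yang} for two-link arms with known parameters.

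The closest work is that of Dong and Chen \cite{dong}. Their Theorem 4.1 gives fixed-time synchronization of uncertain Euler-Lagrange systems to a linear leader over a digraph with a spanning tree. It uses velocity measurements and global bounds on the inertia, Coriolis and gravity terms. Every agent must know the leader's matrices, and both the observer gain and the settling time depend on the whole graph.

This paper removes all of these requirements at once (Theorem~\ref{main}). The agents measure positions only, the dynamics need only be bounded locally in the position, and only the leader's neighbors have access to its matrices. Any settling time can be assigned, with no clock and no information about the graph, not even a bound on its size. Unlike \cite{dong}, we use the standard skew-symmetry property of Lagrangian mechanics, and we show that position feedback fails without it. We know of no earlier global fixed-time tracking result by position feedback for this class, even for a single agent, that does not assume a bound on the velocity or on a velocity-dependent uncertainty.

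Several ingredients are borrowed. The division into a fixed-time observer and a local robust controller follows \cite{dong}, and passing the leader's matrices through the network follows \cite{cai}. With its gain frozen, our controller is a discontinuous version of the filter-based controllers in \cite{cruz,zamora,torres}. The damping effect of a growing gain is familiar from \cite{praly}, and time scaling is used for prescribed-time control of Euler-Lagrange systems in \cite{shakouri}. The new elements are a scalar state that normalizes the observer for the unknown graph, and a gain that would escape in finite time if the error persisted but is proved never to do so.

The notation is as follows. The Euclidean norm and its induced matrix norm are written $\|\cdot\|$, and the maximum norm and its induced norm are written $\|\cdot\|_\infty$. The vector of ones is $\one$, and vector inequalities hold entry by entry. The set $\Sgn(y)$ is $\{y/\|y\|\}$ for $y\neq0$ and the closed unit ball for $y=0$. The functions $\sig^a(y)=\sign(y)|y|^a$ and
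\[
\Phi(y)=\sig^{1/2}(y)+\sig^{3/2}(y)
\]
act on vectors and matrices entry by entry.

\section{Problem Formulation}

The followers are described by
\begin{equation}\label{plant}
M_i(q_i)\ddot q_i+C_i(q_i,\dot q_i)\dot q_i+G_i(q_i,\dot q_i,t)=\tau_i,\quad i=1,\dots,N,
\end{equation}
with $q_i,\tau_i\in\R^m$. The inertia matrix $M_i$ is symmetric, positive definite and continuously differentiable. The functions $C_i$ and $G_i$ are continuous, and $G_i$ collects gravity, friction and disturbances. As in every Lagrangian system with $C_i$ formed from the Christoffel symbols,
\begin{equation}\label{skew}
\dot M_i=C_i+C_i^\top .
\end{equation}
The leader, labeled $0$, is
\begin{equation}\label{leader}
\dot\eta_0=S\eta_0,\quad q_0=E\eta_0,
\end{equation}
where $S\in\R^{n\times n}$ and $E\in\R^{m\times n}$ are arbitrary.

The communication digraph $\mathcal G$ has nodes $0,\dots,N$ and weights $a_{ij}\ge0$, where $a_{ii}=0$ and $a_{ij}>0$ means that $i$ receives from $j$. Define $H\in\R^{N\times N}$ by $H_{ii}=\sum_{j=0}^Na_{ij}$ and $H_{ij}=-a_{ij}$ for $i\ne j$. For transmitted quantities $\chi_0,\dots,\chi_N$, agent $i$ has access to
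\[
\D_i\chi=\sum_{j=0}^Na_{ij}(\chi_i-\chi_j)=\sum_{j=1}^NH_{ij}(\chi_j-\chi_0).
\]
We look for a time-invariant law
\begin{equation}\label{law}
\tau_i\in f_1(q_i,\zeta_i),\quad \dot\zeta_i=f_2(q_i,\zeta_i,\D_i\chi),
\end{equation}
where $\chi_i$ is a part of the controller state $\zeta_i$. The torque is set-valued only at its discontinuities. Solutions are those of the resulting differential inclusion, and they include all Filippov solutions. Let $x$ collect $q_i-q_0$, $\dot q_i-\dot q_0$ and the deviations of all controller states from their steady-state values.

{\bf Position-feedback fixed-time synchronization problem:} Given $T>0$, find a law \eqref{law} with the following properties. For all initial states of the followers, the controllers and the leader, every maximal solution is defined on $[0,\infty)$ and satisfies $x(t)=0$ for $t\ge T$. Moreover, $x=0$ is Lyapunov stable for each trajectory of the leader.

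Two assumptions are made.

\begin{Assumption}\label{tree}
Every follower can be reached from node $0$ by a directed path in $\mathcal G$.
\end{Assumption}

\begin{Assumption}\label{bound}
A continuous nondecreasing function $\kappa:[0,\infty)\to[1,\infty)$ is known such that, for all $i,q,v,t$ and with $\kappa=\kappa(\|q\|)$,
\[
\kappa^{-1}I\le M_i(q)\le\kappa I,\quad \|C_i(q,v)\|\le\kappa\|v\|,\quad \|G_i(q,v,t)\|\le\kappa(1+\|v\|).
\]
\end{Assumption}

\begin{Remark}
Assumption~\ref{tree} is the spanning tree condition of \cite{dong}. The bounds assumed there,
\begin{equation}\label{old}
k_{\underline m}I\le M_i(q)\le k_{\overline m}I,\quad \|C_i(q,v)\|\le k_c\|v\|,\quad \|G_i(q)\|\le k_g,
\end{equation}
correspond to a constant $\kappa$. Assumption~\ref{bound} imposes no growth condition in $q$. Taking maxima over balls shows that such a $\kappa$ exists for any finite family of Lagrangian systems with continuously differentiable inertia and potential energy.
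\end{Remark}

Relations involving time derivatives are meant almost everywhere. The derivative of a locally Lipschitz function of time vanishes almost everywhere on the set where the function is zero. Hence a maximum of finitely many such functions has, almost everywhere, the derivative of any function attaining it. Two more tools are needed.

\begin{Lemma}[\cite{filippov}, Sections 7 and 8]\label{fil}
Let $F(t,x)$ be upper semicontinuous on an open set, with nonempty compact convex values. Then $\dot x\in F(t,x)$ has a solution from every initial point, every solution extends to a maximal one, and a maximal solution with a finite final time cannot remain in a compact subset of the domain. If all solutions with $x(0)=x_0$ exist on $[0,T]$, then, for each $\varepsilon>0$, every solution starting sufficiently near $x_0$ stays within $\varepsilon$ of one of them on $[0,T]$.
\end{Lemma}

\begin{Lemma}\label{max}
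Let $B\in\R^{N\times N}$ have nonpositive off-diagonal entries, let $h\in\R^N$ be positive, and let $\mu>0$. If $|y_j|\le\mu h_j$ for all $j$, with equality for $j=i$, then $\sign(y_i)(By)_i\ge\mu(Bh)_i$.
\end{Lemma}
\begin{Proof}
Sum the inequalities $\sign(y_i)B_{ij}y_j\ge\mu B_{ij}h_j$ over $j$.
\end{Proof}

\section{Distributed Observer Design}

Agent $i$ keeps an estimate $\eta_i$ of $\eta_0$, an estimate $\Theta_i=(S_i,E_i)$ of $\Theta_0=(S,E)$, and a scalar $s_i\in(0,\infty)$. With $s_0=1$ and $c_0=6\pi/T$, the observer is
\begin{equation}\label{obs}
\begin{aligned}
\dot s_i&=-c_0\Phi(s_i+\D_is),\\
\dot\Theta_i&=-c_0\Phi(\D_i\Theta/s_i),\\
\dot\eta_i&=S_i\eta_i-(c_0+\|S_i\|_\infty)\Phi(\D_i\eta/s_i).
\end{aligned}
\end{equation}
The first equation solves a linear system with matrix $I+H$. This matrix is diagonally dominant with margin at least one on every graph, so the time needed does not depend on the graph. The solution
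\[
s^*=(I+H)^{-1}H\one
\]
turns out to be the right normalization for the other two equations.

\begin{Lemma}\label{lobs}
Under Assumption~\ref{tree}, every maximal solution of \eqref{obs} with all $s_i(0)>0$ is defined on $[0,\infty)$, each $s_i$ is bounded away from zero, and
\begin{equation}\label{exact}
s_i=s_i^*,\quad \Theta_i=\Theta_0,\quad \eta_i=\eta_0,\quad i=1,\dots,N,
\end{equation}
for all $t\ge T/2$. If \eqref{exact} holds at $t=0$, it holds for all $t\ge0$.
\end{Lemma}

\begin{Proof}
For $\mu\ge0$ one has $\Phi(\mu)\ge2\mu$, and $\int_0^\infty d\mu/\Phi(\mu)=\pi$. Thus a nonnegative function satisfying
\begin{equation}\label{cmp}
\dot\mu\le-c_0\Phi(\mu)
\end{equation}
is nonincreasing and vanishes within time $\pi/c_0=T/6$.

Consider a maximal solution in the region where all $s_i>0$. If $a_{ij}>0$ and $s_j\ge\underline s_j>0$ along it, then
\[
s_i+\D_is\le(1+H_{ii})s_i-a_{ij}\underline s_j,
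\]
and therefore $s_i\ge\min\{s_i(0),a_{ij}\underline s_j/(1+H_{ii})\}$. Starting from $\underline s_0=1$, induction along directed paths bounds every $s_i$ away from zero.

The numbers $s_i+\D_is$ are the entries of $(I+H)(s-s^*)$, and $(I+H)\one\ge\one$. By Lemma~\ref{max} with $B=I+H$ and $h=\one$, the function $\mu=\|s-s^*\|_\infty$ satisfies \eqref{cmp}.

Next apply Lemma~\ref{max} with $B=H$ and $h=\one$ to each entry of the other errors. Since $H\one\ge0$, the coupling term never increases an entry of largest modulus. Hence the $\Theta_i$ are bounded, and $\mu=\max_i\|\eta_i-\eta_0\|_\infty$ satisfies
\[
\dot\mu\le\max_i\big(\|S_i\|_\infty\mu+\|(S_i-S)\eta_0\|_\infty\big).
\]
The solution therefore exists on $[0,\infty)$. Also $s=s^*$ for $t\ge T/6$, and in particular $s^*>0$.

Now put $h=\one-s^*<\one$. Then
\[
(I+H)h=\one,\qquad Hh=s^*.
\]
At an index where $h_i$ is smallest, $1=((I+H)h)_i\le(1+a_{i0})h_i$. Thus $h>0$.

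For $t\ge T/6$, let $\mu$ be the largest modulus of an entry of $(\Theta_i-\Theta_0)/h_i$, $i=1,\dots,N$. Where $\mu>0$ is attained, Lemma~\ref{max} and $Hh=s^*$ show that the corresponding entry of $\D_i\Theta/s_i^*$ has the same sign and modulus at least $\mu$. Hence $\dot\mu\le-c_0\Phi(\mu)/h_i$, which implies \eqref{cmp}. So $\Theta_i=\Theta_0$ for $t\ge T/3$.

For $t\ge T/3$, the same argument applied to $\mu=\max_i\|\eta_i-\eta_0\|_\infty/h_i$ gives
\[
\dot\mu\le\|S\|_\infty\mu-(c_0+\|S\|_\infty)\Phi(\mu)\le-c_0\Phi(\mu).
\]
This proves \eqref{exact} for $t\ge T/2$. If the errors vanish initially, the three instances of \eqref{cmp} apply in turn from $t=0$, and the errors remain zero.
\end{Proof}

\begin{Remark}
If all agents know $S$ and $E$, as in \cite{dong}, the equation for $\Theta_i$ can be omitted. A settling time independent of the graph then costs one extra transmitted scalar per agent.
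\end{Remark}

\section{Robust Controller Design}

From its observer state, agent $i$ forms
\[
r_i=E_i\eta_i,\qquad \nu_i=E_iS_i\eta_i,\qquad \rho_i=1+\|\eta_i\|+\|S_i\|+\|E_i\|,
\]
and a base gain $\Omega_i=\varphi(\rho_i)^{-2}$, where
\begin{equation}\label{floor}
\varphi(\rho)=\int_\rho^\infty\frac{du}{2u^2A(u)},\qquad
A(\rho)=\max\Big\{\frac8T,\ \rho^4,\ 10^7\big[\kappa\big(1+\rho^2\exp(T\rho)\big)\big]^{20}\Big\}.
\end{equation}
Since $A$ is nondecreasing, $\sqrt{\Omega_i}\ge A(\rho_i)\ge1$.

The agents are treated one at a time, so the index $i$ is now dropped. The controller has a filter state $z\in\R^m$ and a gain state $\theta\in[0,\infty)$. Let
\[
e=q-r,\quad \xi=e-z,\quad P=2\|e\|+\|\xi\|,\quad p=\min\{1,P\},\quad \omega=\Omega+\theta,
\]
and write $\kappa$ for $\kappa(\|q\|)$. The controller is
\begin{equation}\label{ctrl}
\begin{aligned}
\tau&=-\omega^2(2\sigma_1+\sigma_2),\qquad \sigma_1\in\Sgn(e),\ \sigma_2\in\Sgn(\xi),\\
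\dot z&=\omega\|\xi\|^{1/2}\sigma_2,\\
\dot\theta&=\kappa^4\omega^2p-\omega\sqrt\theta .
\end{aligned}
\end{equation}
The last two right-hand sides are single-valued and continuous. To work on an open set, read $\theta$ as $\max\{\theta,0\}$ in $\omega$ and in $\sqrt\theta$. Then $\theta\ge0$ is invariant and Lemma~\ref{fil} applies to the closed-loop system.

In the next three lemmas, Assumption~\ref{bound} holds and $r$, $\nu$ and $\Omega\ge1$ are arbitrary locally Lipschitz functions on $[0,\infty)$. We allow $\dot r\ne\nu$, which happens while the observer converges.

A prime denotes the scaled derivative $\omega^{-1}d/dt$. Define
\[
w=\frac{\dot q-\nu}{\omega},\quad \delta=\frac{\nu-\dot r}{\omega},\quad g=\frac{\dot\omega}{\omega^2},\quad
\hat C=\frac{C(q,\dot q)}{\omega},\quad \Delta=-\frac{M\dot\nu+C(q,\dot q)\nu+G}{\omega^2}.
\]
Then $M'=\hat C+\hat C^\top$ by \eqref{skew}, and \eqref{plant}, \eqref{ctrl} become
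\begin{equation}\label{scaled}
\begin{aligned}
e'&=w+\delta,\qquad \xi'=w+\delta-\|\xi\|^{1/2}\sigma_2,\\
Mw'&=-2\sigma_1-\sigma_2-\hat Cw-gMw+\Delta .
\end{aligned}
\end{equation}
Growth of the gain, $g>0$, thus acts as viscous damping. The perturbations are measured by
\[
\lambda=\max\Big\{\frac1{\sqrt\omega},\ \frac{1+\|\nu\|+\|\dot\nu\|}{\omega},\ \frac{|\dot\Omega|}{\omega^2}\Big\}.
\]
Indeed, Assumption~\ref{bound}, $\|\dot q\|\le\omega\|w\|+\|\nu\|$ and $\theta\le\omega$ give
\begin{equation}\label{pert}
\|\hat C\|\le\kappa(\|w\|+\lambda),\quad \|\Delta\|\le\kappa\lambda(\|w\|+\lambda),\quad |g-\kappa^4p|\le2\lambda .
\end{equation}
The analysis uses an energy $W$ and two cross terms:
\[
K=w^\top Mw,\quad W=\tfrac12K+P,\quad Y=(e-2\xi)^\top Mw,\quad X=(1-p)Y.
\]
On the set $P\ge1$ one has $X=0$, and hence $X'=0$. With a constant $k\ge1$ we associate
\[
c=50k^9,\qquad \epsilon=\frac1{25c^2}.
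\]
Note that $\epsilon c\le1/2$ and $3\epsilon\sqrt k\le1/6$.

\begin{Lemma}\label{lest}
Along every solution of \eqref{plant}, \eqref{ctrl},
\begin{equation}\label{dW}
\big|W'+\|\xi\|^{1/2}+\kappa^4pK\big|\le3\lambda\kappa^2K+\lambda^2\sqrt{\kappa^3K}+3\|\delta\|.
\end{equation}
Let $Q=c(PK+\|\xi\|+\|\delta\|^2)$. Whenever $\kappa\le k$ and $\lambda\le1/(8k)$,
\begin{align}
|X|&\le|Y|\le2P\sqrt{kK}\le3P\sqrt{kW},\label{size}\\
Y'&\le-\tfrac12K-\tfrac14P+Q,\label{dY}\\
X'&\le-\tfrac12K-\tfrac14P(1-P)+Q\quad\text{if }P<1.\label{dX}
\end{align}
\end{Lemma}

\begin{Proof}
The identity $\|e\|'=\sigma_1^\top e'$ holds for any selection $\sigma_1$, because both sides vanish almost everywhere on the set $e=0$. The same is true for $\xi$. Thus
\begin{align}
P'&=(2\sigma_1+\sigma_2)^\top(w+\delta)-\|\xi\|^{1/2},\label{dP}\\
W'&=-\|\xi\|^{1/2}-gK+w^\top\Delta+(2\sigma_1+\sigma_2)^\top\delta.\nonumber
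\end{align}
Both $\|w\|$ and $\|Mw\|$ are at most $\sqrt{\kappa K}$. Together with \eqref{pert} this gives \eqref{dW}, and together with $\|e-2\xi\|\le2P$ it gives \eqref{size}.

By \eqref{scaled},
\begin{align*}
Y'={}&-K-\delta^\top Mw+2\|\xi\|^{1/2}\sigma_2^\top Mw-(e-2\xi)^\top(2\sigma_1+\sigma_2)\\
&+(e-2\xi)^\top(\hat C^\top w+\Delta-gMw).
\end{align*}
The terms are estimated by
\begin{align*}
2\|\xi\|^{1/2}\|Mw\|&\le\tfrac14K+4k\|\xi\|,\\
-(e-2\xi)^\top(2\sigma_1+\sigma_2)&\le-\|e\|+6\|\xi\|\le-\tfrac12P+7\|\xi\|,\\
\|\hat C^\top w\|+\|\Delta\|&\le k(\|w\|+\lambda)^2\le2k^2K+\tfrac1{16},\\
|g|\,\|Mw\|&\le2k^4\sqrt{kK}\le16k^9K+\tfrac1{16}.
\end{align*}
Consequently,
\begin{equation}\label{dY0}
Y'\le-\tfrac34K-\tfrac14P+36k^9PK+11k\|\xi\|+\|\delta\|\sqrt{kK}.
\end{equation}
If $P<1$, then $X'=(1-P)Y'-P'Y$, and \eqref{size}, \eqref{dP} give
\[
|P'Y|\le2P\sqrt{kK}\big(3\sqrt{kK}+3\|\delta\|+\|\xi\|^{1/2}\big)\le7kPK+\|\xi\|+6\|\delta\|\sqrt{kK}.
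\]
Hence
\begin{equation}\label{dX0}
X'\le-\tfrac34K-\tfrac14P(1-P)+44k^9PK+12k\|\xi\|+7\|\delta\|\sqrt{kK}.
\end{equation}
Inserting $7\|\delta\|\sqrt{kK}\le\frac14K+49k\|\delta\|^2$ in \eqref{dY0} and \eqref{dX0} proves \eqref{dY} and \eqref{dX}.
\end{Proof}

The equation for $\theta$ is quadratic, and the plant by itself may have finite escape times. The next lemma shows that their interconnection has none.

\begin{Lemma}\label{lesc}
Every solution $(q,\dot q,z,\theta)$ of \eqref{plant}, \eqref{ctrl} on a bounded interval $[0,t^*)$ is bounded.
\end{Lemma}

\begin{Proof}
Let $k=\kappa(1+\max_{[0,t^*]}\|r\|)$, so that $\kappa\le k$ whenever $P<1$. Below, $L,L_1,L_2,L_3$ are finite constants that may depend on the solution. Since $\omega\ge1$, we have $\lambda\le L/\sqrt\omega$ and $\|\delta\|\le L/\omega$ on $[0,t^*)$. Using $\lambda^2\sqrt{\kappa^3K}\le\lambda^3+\lambda\kappa^3K$ in \eqref{dW} gives
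\begin{equation}\label{dW1}
W'\le-\|\xi\|^{1/2}+\kappa^3(4\lambda-\kappa p)K+L_1/\omega .
\end{equation}

Suppose first that $\omega$ is bounded. The coefficient of $K$ in \eqref{dW1} is at most $4Lk^3$ when $P<1$ and at most $(4L)^4$ when $P\ge1$. Hence $\dot W\le L_2(1+W)$, and $W$ is bounded. This bounds $q$ and $z$, then $\kappa$ and $w$, and finally $\dot q=\nu+\omega w$. The claim follows in this case.

Suppose now that $\omega$ is unbounded. By \eqref{pert}, $g\ge-2\lambda$, so
\[
\frac{d}{dt}\omega^{-1/2}=-\tfrac12\sqrt\omega\,g\le L.
\]
Thus $\omega^{-1/2}$ has a limit at $t^*$, which must be zero. So $\omega\to\infty$, and $4\lambda k^3\le\epsilon/4$ near $t^*$. There, let $U=W+\epsilon X$. For $P<1$ we have $P\le\sqrt W$, so \eqref{size} gives $U\ge W/2$. We claim that
\begin{equation}\label{dU}
U'\le-\tfrac12\|\xi\|^{1/2}-\tfrac\epsilon4K+L_3/\omega .
\end{equation}
For $P\ge1$ this follows directly from \eqref{dW1}. For $P<1$, \eqref{dW1} and \eqref{dX} give
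\[
U'\le-\|\xi\|^{1/2}-PK+\tfrac\epsilon4K-\tfrac\epsilon2K+\epsilon c(PK+\|\xi\|+\|\delta\|^2)+L_1/\omega,
\]
and \eqref{dU} follows from $\epsilon c\le1/2$ and $\|\xi\|\le\|\xi\|^{1/2}$.

Multiplying \eqref{dU} by $\omega$ and integrating shows that $W$ is bounded and
\[
\int_0^{t^*}\omega\big(K+\|\xi\|^{1/2}\big)\,dt<\infty .
\]
In particular, $P$ and $Y$ are bounded and $\kappa\le k_1$ for some constant $k_1$. Near $t^*$, \eqref{dY} holds with $k_1$ in place of $k$, so $\omega P/4\le-\dot Y+\omega Q$. The function $\omega Q$ is integrable by the last display and $\omega\|\delta\|^2\le L^2$. Hence $\omega P$ is integrable. But \eqref{ctrl} gives
\[
\frac{d}{dt}\ln\omega\le k_1^4\,\omega P+|\dot\Omega|,
\]
so $\omega$ is bounded, a contradiction.
\end{Proof}

The settling time can now be estimated.

\begin{Lemma}\label{lfix}
Let $\mathcal I=[t_0,t_0+T/2]$ and $k=\kappa(1+\max_{\mathcal I}\|r\|)$. Consider a solution of \eqref{plant}, \eqref{ctrl} for which, on $\mathcal I$,
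\begin{equation}\label{nominal}
\dot r=\nu,\qquad \sqrt\Omega\ge8/T,\qquad \lambda\le10^{-7}k^{-20}.
\end{equation}
Then $W=\theta=0$ at $t_0+T/2$, whatever the state at $t_0$. If $W=\theta=0$ at $t_0$, then $W=\theta=0$ throughout $\mathcal I$.
\end{Lemma}

\begin{Proof}
By \eqref{nominal}, $\delta=0$ and
\[
\lambda\le\frac{\epsilon}{128k^2},\qquad \omega\ge\frac{\sqrt\Omega}{\lambda}\ge\omega_0:=\frac{1024}{\epsilon T}.
\]
Also $\kappa\le k$ whenever $P<1$. Put $b=1/(8c)$. The proof has three steps.

{\em Step 1: reaching $W\le b$.} While $W\ge b$, define
\[
\Psi=\frac1\omega\Big(1+\epsilon\frac XW\Big),\qquad\text{so that}\qquad
\dot\Psi=-g\Big(1+\epsilon\frac XW\Big)+\epsilon\Big(\frac XW\Big)'.
\]
If $P\ge1$, then $\dot\Psi=-g\le-1+2\lambda\le-\epsilon/2$. If $P<1$, then Lemma~\ref{lest}, together with $1/W\le8c$, $K/2=W-P$ and $c=50k^9$, gives
\begin{align*}
|X|/W&\le3P\sqrt{8kc}\le2cP,\\
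|W'|/W&\le(2\sqrt W+3k^4W)/W\le2\sqrt{8c}+3k^4\le c,\\
X'/W&\le-1+P/W+c(2P+P/W)\le-1+9c^2P.
\end{align*}
Therefore $(X/W)'\le-1+11c^2P$ and $1+\epsilon X/W\in[\frac12,\frac32]$. Since $g\ge P-2\lambda$,
\[
\dot\Psi\le-\tfrac12P+3\lambda-\epsilon+\tfrac{11}{25}P\le-\epsilon/2 .
\]
In both cases $0<\Psi\le3/(2\omega_0)$, however large $W$ is. Thus $W\le b$ at some time no later than $t_0+3/(\epsilon\omega_0)$.

{\em Step 2: reaching $W=0$.} While $W\le2b$, one has $cP\le1/4$, and \eqref{dX}, \eqref{dW} give
\begin{align*}
X'&\le-\tfrac14K-\tfrac18P+c\|\xi\|\le-\tfrac18W+c\|\xi\|,\\
\sqrt W\,W'&\le-\|\xi\|+8\lambda k^2W\le-\|\xi\|+\tfrac\epsilon{16}W.
\end{align*}
Let $V=\frac23W^{3/2}+\epsilon X$. By \eqref{size} and these inequalities,
\[
\tfrac12W^{3/2}\le V\le W^{3/2},\qquad
\dot V\le-\frac{\epsilon\omega}{16}W\le-\frac{\epsilon\omega_0}{16}V^{2/3}.
\]
Starting from $W\le b$, we get $W^{3/2}\le2b^{3/2}<(2b)^{3/2}$, so the solution cannot leave the region $W\le2b$. Hence $V$ reaches zero within time $48\sqrt b/(\epsilon\omega_0)\le3/(\epsilon\omega_0)$ and stays there for the rest of $\mathcal I$.

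{\em Step 3: reaching $\theta=0$.} Once $W=0$, we have $p=0$ and $\dot\theta\le-(64/T^2+\theta)\sqrt\theta$. Thus $\theta$ vanishes within time
\[
\int_0^\infty\frac{d\theta}{(64/T^2+\theta)\sqrt\theta}=\frac{\pi T}8 .
\]
The three steps take at most $6T/1024+\pi T/8<T/2$. Steps 2 and 3 also prove the last assertion.
\end{Proof}

Combining the lemmas gives the main result. The error $x$ now consists of
\[
q_i-q_0,\quad \dot q_i-\dot q_0,\quad \eta_i-\eta_0,\quad \Theta_i-\Theta_0,\quad s_i-s_i^*,\quad z_i,\quad \theta_i,\qquad i=1,\dots,N.
\]

\begin{Theorem}\label{main}
Let $T>0$. The observer \eqref{obs} and the controller \eqref{floor}, \eqref{ctrl} depend only on $T$, $\kappa$ and the dimensions $m,n$. They solve the position-feedback fixed-time synchronization problem, with settling time at most $T$, for every $N$, every digraph satisfying Assumption~\ref{tree}, every leader \eqref{leader}, and all followers \eqref{plant}, \eqref{skew} satisfying Assumption~\ref{bound}. Along each solution, the states and torques are bounded on bounded time intervals, and they are bounded on $[0,\infty)$ if $\eta_0$ is bounded.
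\end{Theorem}

\begin{Proof}
The observer does not depend on the followers' motion. By Lemma~\ref{lobs}, $r_i$, $\nu_i$ and $\Omega_i$ are locally Lipschitz on $[0,\infty)$. By Lemmas~\ref{lesc} and \ref{fil}, every maximal closed-loop solution is defined on $[0,\infty)$.

Let $\mathcal I$ be an interval of length $T/2$ on which \eqref{exact} holds. We verify \eqref{nominal} for each agent. On $\mathcal I$,
\[
r=q_0,\quad \nu=\dot q_0,\quad \dot\nu=ES^2\eta_0,\quad |\dot\rho|\le\rho^2,\quad 1+\|\nu\|+\|\dot\nu\|\le\rho^4\le\sqrt\Omega .
\]
By \eqref{floor}, $|\frac{d}{dt}\varphi(\rho)|\le1/2$, that is, $|\dot\Omega|\le\Omega^{3/2}$. Hence $\lambda\le\Omega^{-1/2}\le1/A(\rho)$. Furthermore, for each $t\in\mathcal I$,
\[
\max_{\mathcal I}\|r\|\le\|E\|\exp(T\|S\|)\|\eta_0(t)\|\le\rho(t)^2\exp(T\rho(t)).
\]
So $A(\rho(t))\ge10^7k^{20}$, with $k$ as in Lemma~\ref{lfix}. Since also $\sqrt\Omega\ge A(\rho)\ge8/T$, \eqref{nominal} holds.

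For any $t\ge T$, Lemma~\ref{lobs} allows the choice $\mathcal I=[t-T/2,t]$. Lemma~\ref{lfix} then gives $e=\xi=w=0$ and $\theta=0$ at time $t$ for every agent. Thus $x(t)=0$.

If $x(0)=0$, the last assertions of Lemmas~\ref{lobs} and \ref{lfix} show that $x\equiv0$ is the only solution. Fix the leader's trajectory and $\varepsilon>0$. By Lemma~\ref{fil}, $\|x\|\le\varepsilon$ on $[0,T]$ whenever $x(0)$ is small enough. Since $x=0$ after $T$, this is Lyapunov stability.

Finally, $\|\tau_i\|\le3\omega_i^2$, and after $T$ all states and gains are continuous functions of $\eta_0$. The boundedness claims follow.
\end{Proof}

\section{Limits of the Design}

A still stronger theorem would use no prior bound, a continuous torque, and no restriction on velocity-dependent forces. This section shows that each of these is impossible, already for one follower and a known leader.

Consider any finite-dimensional law $(\dot\zeta,\tau)\in F(t,\zeta,y)$, where $y$ is the measurement, $\zeta$ ranges over an open set, $\zeta(0)$ is fixed, and $F$ is locally bounded. We say that it {\em synchronizes a plant in time $T$} if, from each initial state of the plant, a solution exists, every solution extends to $[0,\infty)$, and $q=q_0$ on $[T,\infty)$. Local boundedness has the following consequence.

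(B) Given $t_1$, $\zeta(t_1)$ and a compact set $\mathcal Y$, there are $t_2>t_1$ and $B$ such that $\|\dot\zeta\|,\|\tau\|\le B$ on $[t_1,t_2]$ for as long as $y$ stays in $\mathcal Y$.

\begin{Proposition}\label{p1}
Let $m=1$, $q_0(t)=t$ and $y=(q,\dot q)$. No law synchronizes, in a common time $T$, all plants $\ddot q+G(q)=\tau$ with $G$ smooth and compactly supported. If $\tau$ is a continuous function of $(t,\zeta,y)$, this remains true for the subfamily $|G|\le k_g$, for any $k_g>0$.
\end{Proposition}

\begin{Proof}
Suppose such a law exists. Take a solution for $G=0$ and choose $t_1\ge\max\{T,\max_{[0,T]}q\}$. Then $q\le t_1$ on $[0,t_1]$. This piece of trajectory is therefore also a solution for every $G$ supported in $(t_1,\infty)$. Its continuation must have $q(t)=t$, and hence $\tau(t)=G(t)$, for $t\ge t_1$.

By (B), $|\tau|\le B$ on some $[t_1,t_2]$, with $t_2$ and $B$ independent of $G$. A bump $G$ supported in $(t_1,t_2)$ and higher than $B$ is a contradiction.

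If the torque map is continuous, then $\tau(t_1)=0$. Since $\|\zeta(t)-\zeta(t_1)\|\le B(t-t_1)$, we can decrease $t_2$, independently of $G$, so that $|\tau|\le k_g/2$ on $[t_1,t_2]$. A bump of height $k_g$ is then a contradiction.
\end{Proof}

The next result concerns position feedback. It uses an inertia matrix that traps arbitrarily fast motions in a bounded region. The finite-escape obstruction in part (ii) is in the spirit of \cite{mazenc}.

\begin{Proposition}\label{p2}
Let $m=2$, $q_0=0$, $y=q$, $0<k_{\underline m}<k_{\overline m}$ and $k_c>0$. There are smooth $M$ and $C$ satisfying \eqref{skew} and \eqref{old}, and a closed disc $\mathcal Y$, with the following properties.
\begin{itemize}
\item[(i)] Let $G=0$. If the torque of a law on $[0,T]$ is bounded uniformly over all measurement histories in $\mathcal Y$, then the law does not synchronize the plant in time $T$.
\item[(ii)] Let $G=-\beta u^{\alpha-1}M\dot q$, where $u=(\dot q^\top M\dot q)^{1/2}$, $\alpha>1$ and $\beta>0$. For every law there is an initial state of the plant from which no solution exists on all of $[0,\infty)$.
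\end{itemize}
\end{Proposition}

\begin{Proof}
Choose $1<\ell<(k_{\overline m}/k_{\underline m})^{1/2}$ and a smooth nonincreasing function $\gamma$ equal to $k_{\overline m}$ on $[0,1]$ and to $k_{\underline m}$ on $[\ell,\infty)$. Let $M(q)=\gamma(\|q\|/R)I$, and form $C$ from its Christoffel symbols. These are uniformly $O(1/R)$, so \eqref{old} holds for large $R$. Let $\mathcal Y=\{\|q\|\le\ell R\}$.

We treat both parts together, with $\beta=0$ in (i). Let $J=\det[q,M\dot q]$ be the angular momentum, so that $|J|\le\sqrt\gamma\,\|q\|u$. The energy balance and rotational symmetry give
\[
\dot u=\beta u^\alpha+\dot q^\top\tau/u,\qquad \dot J=\beta u^{\alpha-1}J+\det[q,\tau].
\]
Hence
\begin{equation}\label{clairaut}
\dot u\ge\beta u^\alpha-\frac{\|\tau\|}{\sqrt{k_{\underline m}}},\qquad
\Big|\frac{d}{dt}\frac Ju\Big|\le\frac{2\|q\|\|\tau\|}{u}.
\end{equation}
Start on the circle $\|q\|=R$ with a counterclockwise tangential velocity, so that $J/u=R\sqrt{k_{\overline m}}$. At the origin and on the boundary of $\mathcal Y$, the ratio $J/u$ is at most the smaller number $\ell R\sqrt{k_{\underline m}}$.

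Suppose that $\|\tau\|\le B$ on $[0,t_2]$ for as long as $q\in\mathcal Y$. For large $u(0)$, \eqref{clairaut} shows that during this time $u\ge u(0)/2$ and $J/u$ changes by at most $4\ell RBt_2/u(0)$. Thus, for large $u(0)$, $q$ reaches neither the origin nor the boundary of $\mathcal Y$ by time $t_2$.

Taking $t_2=T$ proves (i). For (ii), take $t_2$ and $B$ from (B) with $t_1=0$. For large $u(0)$ we have $\dot u\ge\beta u^\alpha/2$, and $u$ escapes before $t_2$.
\end{Proof}

\begin{Remark}
Part (i) excludes every design whose filter or observer turns bounded position signals into uniformly bounded torques on finite intervals. Some self-exciting mechanism, such as the term $\kappa^4\omega^2p$ in \eqref{ctrl}, is therefore unavoidable. Part (ii) shows that the factor $1+\|v\|$ in Assumption~\ref{bound} cannot be replaced by $1+\|v\|^\alpha$ for any $\alpha>1$. For $\alpha=2$, the force $G$ can be absorbed into $C\dot q$. The resulting system obeys bounds of the form \eqref{old} but not \eqref{skew}, so \eqref{skew} cannot simply be omitted either. Controllers with state resets or delays are outside the scope of both propositions.
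\end{Remark}

\section{An Example}

Let each follower be an arm with one revolute and one prismatic joint, moving in a vertical plane. Omitting the agent index, and with $q=[q_1,q_2]^\top$,
\[
M=\begin{bmatrix}\vartheta_1+\vartheta_2q_2^2&0\\0&\vartheta_2\end{bmatrix},\quad
C=\vartheta_2q_2\begin{bmatrix}\dot q_2&\dot q_1\\-\dot q_1&0\end{bmatrix},\quad
G=9.8\,\vartheta_2\begin{bmatrix}q_2\cos q_1\\ \sin q_1\end{bmatrix}+D\dot q+d(t).
\]
The parameters $\vartheta_1,\vartheta_2\in[1,2]$, the matrix $D$ with $\|D\|\le1$, and the continuous disturbance $d$ with $\|d\|\le1$ are unknown and may differ between agents. All three upper bounds in \eqref{old} fail. However, \eqref{skew} holds, and Assumption~\ref{bound} holds with $\kappa(\rho)=21(1+\rho^2)$.

Let the graph be the chain $0\to1\to\cdots\to N$ with unit weights, for which $s_i^*=2^{-i}$. Theorem~\ref{main} gives synchronization by time $T$ with one law for all $N$.

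For comparison, consider the observer of \cite{dong} on this chain with $S=0$. Each component obeys
\[
\dot\eta_i=-\psi(y_i),\quad y_i=\eta_i-\eta_{i-1},\quad \psi(y)=c_1y+c_2\sig^a(y)+c_3\sig^b(y),
\]
with positive constants $c_1,c_2,c_3,a,b$. Start from $\eta_i(0)=i$, $i=0,\dots,N$. Since $\dot y_i=\psi(y_{i-1})-\psi(y_i)$ with $y_0=0$, induction gives $0\le y_i\le1$ for all time. Thus $|\dot\eta_N|\le c_1+c_2+c_3$, and convergence takes at least $N/(c_1+c_2+c_3)$. The dependence on the network in \cite{dong} is therefore a property of that observer, and a sharper analysis could not remove it.

\section{Conclusion}

Networks of uncertain Euler-Lagrange systems can be synchronized globally and exactly, within any assigned time, by a time-invariant law that uses no velocity measurement and no knowledge of the network. The only prior information is a local bound on the dynamics, and some such bound is necessary. The result is one of solvability and has not been tested numerically. The constants in \eqref{floor} are very conservative, the transient gains can be large, and the observer gain $1/s_i^*$ can grow exponentially with the distance from the leader. Economical tuning, measurement noise, sampling and switching graphs are not treated here.

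\end{document}
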